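\documentclass[prd,amsmath,amssymb]{revtex4}
\usepackage{mathrsfs,bm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\mathscr E}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Mb}{{\boldsymbol{M}}}
\newcommand{\Nb}{{\boldsymbol{N}}}
\newcommand{\pb}{{\boldsymbol{p}}}
\newcommand{\fs}{{\sf f}}
\newcommand{\Ts}{{\sf T}}
\newcommand{\supp}{{\rm supp}\,}
\newcommand{\WF}{{\rm WF}}
\newcommand{\sodd}{\sum_{j=1,3,5,\ldots}}

\begin{document}

\title{Quantum Energy Inequalities and local covariance:\\
An elementary proof of the {\em a priori} bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the {\em a priori} bound of Fewster and Pfenning:
along a timelike geodesic of duration $\tau_0$ in a Minkowskian region of a
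$d$-dimensional globally hyperbolic spacetime, the supremum of the
Klein--Gordon energy density is at least $-C_d/\tau_0^d$ in every Hadamard
state. Existing proofs obtain a Quantum Energy Inequality (QEI) by
integrating over frequencies, and then optimise it by solving an eigenvalue
problem. We use the finite duration at the outset to replace the integral by
a sum over odd frequencies. The sum telescopes, and no optimisation is
needed. The argument covers all masses and dimensions and improves the
constants: $C_4$ drops from $3.1698\ldots$ to $47\pi^2/240=1.9327\ldots$,
and the sharp value $\pi/6$ results for massless fields in two dimensions.
Null contractions and uniformly accelerated curves are treated in the same
way. An appendix gives a direct proof of the locally covariant difference
QEIs in general spacetimes.
\end{abstract}

\maketitle

\section{Introduction}

The renormalised energy density of a quantum field can be negative, and its
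value is known in few situations, nearly all of them highly symmetric. It is
therefore useful to have bounds which can be read off from the geometry
without any knowledge of the state. Fewster and Pfenning~\cite{FP} obtained
such bounds by combining quantum energy inequalities (QEIs) with the
principle of local covariance~\cite{Kay,BFV}. The purpose of this paper is
to prove their main bound, Prop.~III.1 of~\cite{FP}, by a simpler argument.

The setting is as follows. An open subset $\Nb'$ of a globally hyperbolic
spacetime $\Nb$ is a {\em causally embedded globally hyperbolic
subspacetime} (c.e.g.h.s.) if it is itself a globally hyperbolic spacetime
and no causal curve leaves it and later returns. We call $\Nb'$
{\em Minkowskian} if it can be identified with a c.e.g.h.s.\ of Minkowski
space by an isometry preserving orientation and time-orientation. Let
$\gamma$ be a timelike curve in a Minkowskian c.e.g.h.s., with proper time
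$\tau$, velocity $u^a$ and duration $\tau_0\le\infty$. Let $\omega$ be any
Hadamard state on $\Nb$ of the minimally coupled Klein--Gordon field of mass
$m\ge 0$, and put
$\rho(\tau)=\langle T_{ab}u^au^b\rangle_\omega(\gamma(\tau))$. In four
dimensions, the three examples with which~\cite{FP} opens will be obtained
in the following form.

{\noindent\em Example 1:} If $\gamma$ is a geodesic, then
\begin{equation}
\sup_\gamma\rho\ge-\frac{C_4}{\tau_0^4}\,,\qquad
C_4=\frac{47\pi^2}{240}=1.9327\ldots
\label{eq:ex1}
\end{equation}
The constant in~\cite{FP} is $3.1698\ldots$.

{\noindent\em Example 2:} Let $\Nb\cong\RR\times\Sigma$ and $\omega$ be
stationary, and let the metric have the Minkowski form over a Euclidean ball
of radius $r$ about $x\in\Sigma$. Then the energy density at $x$ is at least
$-C_4/(2r)^4$.

{\noindent\em Example 3:} If $\gamma$ is uniformly accelerated, with proper
acceleration $\alpha$, then
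\begin{equation}
\sup_\gamma\rho\ge-\frac{47\pi^2}{240\tau_0^4}-\frac{\alpha^2}{8\tau_0^2}
-\frac{11\alpha^4}{480\pi^2}\,.
\label{eq:ex3}
\end{equation}
If $\gamma$ is defined for all $\tau\in\RR$, then each real
$g\in C_0^\infty(\RR)$ of unit $L^2$-norm gives
\begin{equation}
\liminf_{\lambda\to\infty}\frac1\lambda\int\rho(\tau)g(\tau/\lambda)^2\,d\tau
\ge-\frac{11\alpha^4}{480\pi^2}\,.
\label{eq:ex3avg}
\end{equation}

Let us recall how such results have been proved. QEIs, which originate in
work of Ford~\cite{Ford} and Ford and Roman~\cite{FR}, are lower bounds on
averages $\int\rho g^2\,d\tau$. For inertial curves in four-dimensional
Minkowski space, Fewster and Eveson~\cite{FE} found the lower bound
$-\|g''\|^2/(16\pi^2)$, where $\|\cdot\|$ is the $L^2$-norm.
Fewster~\cite{F00} gave a rigorous and general version, using microlocal
analysis to restrict two-point functions to the curve. In~\cite{FP} this
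inequality is transferred to $\Nb$ and optimised over $g$ by the method
of~\cite{FTeo}. This involves a density lemma, the Friedrichs extension of
$d^4/d\tau^4$, and the numerical solution of a transcendental equation for
its lowest eigenvalue. The most economical account known to us is
in Fewster's lectures~\cite{Lectures}. Like the other later
treatments~\cite{EF,FL}, it retains the eigenvalue problem. That step cannot
be bypassed by a convenient trial function, because the constant
of~\cite{FP} is the exact infimum of the Fewster--Eveson bound.

We keep the basic idea of~\cite{FE,F00}, which is to decompose the average
into frequencies, use symmetry to retain only the positive ones, and apply
positivity of the state to each. The change is in the decomposition. On an
interval of length $\pi$, the frequencies $1,3,5,\ldots$ suffice. Their
contributions telescope, giving in four dimensions
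\begin{equation}
\int_0^\pi\rho g^2\,d\tau\ge
-\frac1{16\pi^2}\left(\|g''+g\|^2-\frac8{15}\|g\|^2\right),
\label{eq:QEI4}
\end{equation}
and Eq.~\eqref{eq:ex1} is the case $g=\sin^2\tau$. Replacing the integral of
a band-limited function by a lattice sum is a classical device in extremal
problems of Fourier analysis (see, e.g.,~\cite{Vaaler}), but we have not
seen it applied to QEIs. No previously known QEI, and no result
of~\cite{FP}, is assumed in our proofs.

Section~\ref{sec:QEI} contains the general argument, and
Sec.~\ref{sec:inertial} completes the proof of the main result,
Theorem~\ref{thm:main}. Nothing after that point is needed for it.
Accelerated curves are treated in Sec.~\ref{sec:accel}, and
Sec.~\ref{sec:specific} compares the bounds with known energy densities. The
Appendix proves the general difference QEIs from which~\cite{FP} starts.

\section{Local covariance and quantum energy inequalities}\label{sec:QEI}

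\subsection{Comparison with the Minkowski vacuum}\label{sec:compare}

We work in dimension $d\ge2$ with signature $+-\cdots-$, and write
$\widehat f(u)=\int e^{iu\tau}f(\tau)\,d\tau$, with the same sign in several
variables. The two-point function $w$ of a Hadamard state has three standard
properties:
\begin{enumerate}
\item[(i)] $w(\overline F,F)\ge0$ for every test function $F$;
\item[(ii)] its antisymmetric part is fixed by the advanced and retarded
Green operators;
\item[(iii)] $\WF(w)\subset\Nc^+\times\Nc^-$, where $\Nc^\pm$ consist of the
nonzero future- and past-directed null covectors.
\end{enumerate}
The last is the microlocal form of the Hadamard condition~\cite{Rad}. All
three survive restriction to a c.e.g.h.s.\ $\Nb'$. Only (ii) needs comment.
If $F$ is supported in $\Nb'$, the retarded or advanced solution with source
$F$ restricts to a solution supported in
$J^\pm_\Nb(\supp F)\cap\Nb'=J^\pm_{\Nb'}(\supp F)$. By uniqueness, this is
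the retarded or advanced solution on $\Nb'$.

If $w$ and $w_0$ belong to Hadamard states $\omega$ and $\omega_0$ on the
same spacetime, then $\Delta=w-w_0$ is symmetric by (ii). Its wave-front set
thus lies in both $\Nc^+\times\Nc^-$ and $\Nc^-\times\Nc^+$, so $\Delta$ is
smooth. This familiar fact is the only use of (iii) outside the Appendix.
Choose an orthonormal frame $e_\mu$ along $\gamma$ with $e_0=u$, and define
the smooth real symmetric kernel
\begin{equation}
S(\tau,\tau')=(D\Delta)(\gamma(\tau),\gamma(\tau'))\,,\qquad
D=\frac12\left(\sum_{\mu=0}^{d-1}\nabla_{e_\mu}\otimes\nabla_{e_\mu}+m^2\right).
\label{eq:S}
\end{equation}
By the point-splitting definition of the stress-energy tensor,
$S(\tau,\tau)$ is the difference of the two energy densities. For any kernel
we abbreviate
$S[f]=\iint\overline{f(\tau)}S(\tau,\tau')f(\tau')\,d\tau\,d\tau'$.

Now let $\Nb'$ be Minkowskian, and let $w_0$ be the restriction to $\Nb'$ of
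the Minkowski vacuum two-point function. As in~\cite{FP}, renormalisation is
local and assigns zero stress-energy to the vacuum, so
$S(\tau,\tau)=\rho(\tau)$. Property (i) gives
\begin{equation}
\Delta(\overline F,F)\ge-w_0(\overline F,F)
=-\int\frac{d^{d-1}\pb}{(2\pi)^{d-1}2E}\,|\widehat F(p)|^2\,,
\qquad p=(E,\pb),\quad E=\sqrt{|\pb|^2+m^2}\,.
\label{eq:pos}
\end{equation}
[For $d=2$, $m=0$, we take the usual logarithmic kernel for $w_0$. The
formula then holds if $\int F=0$, and only such $F$ will occur.]

The inequality between the outer members persists for any distribution $F$
of compact support in $\Nb'$. Indeed, convolution with a nonnegative
mollifier of unit integral does not increase $|\widehat F|$, while the
left-hand side converges as the mollifier shrinks, because $\Delta$ is
smooth. Let $f$ be continuous and compactly supported in the parameter
interval of $\gamma$. Taking for $F$ the distributions
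$\phi\mapsto\int f\,(\nabla_{e_\mu}\phi)\circ\gamma\,d\tau$ and
$\phi\mapsto m\int f\,\phi\circ\gamma\,d\tau$, and adding, we find
\begin{equation}
S[f]\ge-\int\frac{d^{d-1}\pb}{(2\pi)^{d-1}4E}\left(
\sum_\mu\left|\int f\,(p\cdot e_\mu)\,e^{ip\cdot\gamma}\,d\tau\right|^2
+m^2\left|\int f\,e^{ip\cdot\gamma}\,d\tau\right|^2\right).
\label{eq:basic}
\end{equation}
This is all the quantum field theory we need.

\subsection{QEIs on a bounded interval}\label{sec:interval}

Let $S$ be any smooth real symmetric kernel on $[0,\pi]^2$. By a
{\em sampling function} we mean a real Lipschitz function $g$ on $\RR$ which
vanishes outside $[0,\pi]$. Set
\begin{equation}
s(\sigma)=\int g(\tau+\sigma)\,S(\tau+\sigma,\tau)\,g(\tau)\,d\tau\,.
\label{eq:s}
\end{equation}
This function is even and Lipschitz, and vanishes for $|\sigma|\ge\pi$.
Moreover $\widehat s(\lambda)=S[ge^{i\lambda\tau}]$. Its Fourier series
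$\frac1{2\pi}\widehat s(0)+\frac1\pi\sum_{j\ge1}\widehat s(j)\cos j\sigma$
converges to it throughout $[-\pi,\pi]$, and therefore
\begin{equation}
\int g(\tau)^2S(\tau,\tau)\,d\tau=s(0)-s(\pi)=\frac2\pi\sodd S[ge^{ij\tau}]\,.
\label{eq:odd}
\end{equation}
Bounding each term from below, we obtain the following.

\begin{Lem}\label{lem:sum}
Suppose $\nu$ is a positive measure on $[0,\infty)$ such that
$S[f]\ge-\int|\widehat f|^2\,d\nu$ for all continuous $f$ supported in
$[0,\pi]$. Then every sampling function obeys
\begin{equation}
\int g(\tau)^2S(\tau,\tau)\,d\tau\ge-\int H_g\,d\nu\,,\qquad
H_g(E)=\frac2\pi\sodd|\widehat g(E+j)|^2\,.
\end{equation}
\end{Lem}

To use the lemma we need the moments
\begin{equation}
M_n(g)=\int_0^\infty E^nH_g(E)\,dE
=\frac2\pi\int_0^\infty|\widehat g(u)|^2\sodd(u-j)_+^n\,du\,,
\label{eq:moments}
\end{equation}
where $x_+=\max\{x,0\}$. The difference $P(x+1)-P(x-1)$ equals $4x$ for
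$P(x)=x^2$, and $8x^3$ for $P(x)=(x^2-1)^2$. So the sums telescope: for
$u\ge0$,
\begin{equation}
4\sodd(u-j)_+=u^2-\delta^2\,,\qquad
8\sodd(u-j)_+^3=(u^2-1)^2-(\delta^2-1)^2\,,
\label{eq:telescope}
\end{equation}
where $\delta=\delta(u)$ is the distance from $u$ to the nearest even
integer.

The polynomials in $u$ are integrated by Plancherel's theorem, which reads
$\frac1\pi\int_0^\infty|\widehat h|^2du=\|h\|^2$ for real $h$. The terms in
$\delta$ may be replaced by their mean values, $1/3$ and $8/15$. To see
this, note that Parseval's identity on $[0,\pi]$ gives
$\sum_{n\in\ZZ}|\widehat g(u+2n)|^2=\pi\|g\|^2$, so that
$\frac1\pi\int_0^\infty|\widehat g|^2q\,du=\|g\|^2\int_0^1q\,du$ for any
bounded even function $q$ of period $2$. Hence
\begin{equation}
M_1(g)=\frac12\left(\|g'\|^2-\frac13\|g\|^2\right),\qquad
M_3(g)=\frac14\left(\|g''+g\|^2-\frac8{15}\|g\|^2\right),
\label{eq:M13}
\end{equation}
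the second formula being valid when $g'$ is also Lipschitz on $\RR$.

\section{Applications: Geometric bounds}

Write $\EE=\sup_\gamma\rho$. Fix a compact portion of $\gamma$ of duration
$L<\tau_0$, and choose the origin of proper time and the unit of length so
that it is parametrised by $[0,\pi]$. This rescales the mass, which is
harmless because our estimates are uniform in $m$. We will apply
Lemma~\ref{lem:sum}, use $\EE\|g\|^2\ge\int\rho g^2\,d\tau$, restore the
units through a factor $(\pi/L)^d$, and let $L\to\tau_0$. Functions given on
$[0,\pi]$ are extended by zero.

\subsection{Inertial curves}\label{sec:inertial}

Take $\gamma(\tau)=(\tau,\boldsymbol0)$ with the coordinate frame. The
bracket in Eq.~\eqref{eq:basic} is $2E^2|\widehat f(E)|^2$, so
Lemma~\ref{lem:sum} applies with
\begin{equation}
d\nu=c_dE^2|\pb|^{d-3}\,dE\quad\hbox{on }(m,\infty)\,,\qquad
c_d=\frac{A_{d-2}}{2(2\pi)^{d-1}}\,,
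\end{equation}
where $|\pb|=\sqrt{E^2-m^2}$ and $A_{d-2}$ is the area of the unit
$(d-2)$-sphere. In particular $c_2=1/(2\pi)$ and $c_4=1/(4\pi^2)$. If $d\ge3$
or $m=0$, then $d\nu\le c_dE^{d-1}dE$, and so
\begin{equation}
\int\rho g^2\,d\tau\ge-c_dM_{d-1}(g)\,.
\label{eq:QEId}
\end{equation}

For $d=4$ this is Eq.~\eqref{eq:QEI4}. With $g=\sin^2\tau$ we have
$g''+g=\frac12+\frac32\cos2\tau$ on $(0,\pi)$, so $\|g\|^2=3\pi/8$ and
$\|g''+g\|^2=11\pi/8$. Thus
\begin{equation}
\EE\ge-\frac1{16\pi^2}\left(\frac{11}3-\frac8{15}\right)=-\frac{47}{240\pi^2}\,,
\end{equation}
which becomes Eq.~\eqref{eq:ex1} on restoring units. [Simply discarding the
term in $\delta$ from Eq.~\eqref{eq:telescope} would give
$C_4=11\pi^2/48=2.26\ldots$, which already implies the bound of~\cite{FP}.]

For general $d\ge3$, convexity gives
$(u-j)_+^{d-1}\le\frac12\int_{j-1}^{j+1}(u-x)_+^{d-1}dx$, and hence
\begin{equation}
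c_dM_{d-1}(g)\le\frac{c_d}{\pi d}\int_0^\infty u^d|\widehat g(u)|^2\,du\,.
\label{eq:convex}
\end{equation}
Any nonzero smooth sampling function therefore supplies a finite constant
$C_d$. The right-hand side is the functional minimised in~\cite{FP}, so
Eq.~\eqref{eq:QEId} loses nothing in any of these dimensions.

For $d=2$ take $g=\sin\tau$, for which $\|g\|^2=\pi/2$ and $M_1(g)=\pi/6$.
If $m=0$, Eq.~\eqref{eq:QEId} gives $\EE\ge-1/(6\pi)$. If $m>0$, write
$E^2/|\pb|=E+E(E/|\pb|-1)$. Since $\int_m^\infty(E/|\pb|-1)\,dE=m$,
\begin{equation}
\int_m^\infty\frac{E^2}{|\pb|}H_g(E)\,dE
\le M_1(g)+m\sup_{E\ge m}EH_g(E)\le\frac\pi6+\sup_{E>0}E^2H_g(E)\,.
\end{equation}
The supremum is estimated by one more telescoping sum. From
$\widehat g(u)=(1+e^{i\pi u})/(1-u^2)$ we get, for odd $j$,
\begin{equation}
|\widehat g(E+j)|^2=\frac{\sin^2(\pi E/2)}{E+j}
\left(\frac1{(E+j-1)^2}-\frac1{(E+j+1)^2}\right).
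\end{equation}
Replacing $E+j$ by $E+1$ in the prefactor and summing,
\begin{equation}
E^2H_g(E)\le\frac2\pi\,\frac{\sin^2(\pi E/2)}{E+1}
\le\frac2\pi\,\frac{\min\{1,\pi E/2\}}{E+1}\le\frac2{\pi+2}\,.
\end{equation}
Lemma~\ref{lem:sum} now gives $\pi^2\EE\ge-\pi/6-2/(\pi+2)$. This completes
the proof of our main result.

\begin{Thm}\label{thm:main}
Let $\gamma$ be a timelike geodesic segment of proper duration
$\tau_0\le\infty$, lying in a Minkowskian c.e.g.h.s.\ of a globally
hyperbolic spacetime $\Nb$ of dimension $d\ge2$. For every $m\ge0$ and every
Hadamard state $\omega$ of the Klein--Gordon field of mass $m$ on $\Nb$,
\begin{equation}
\sup_\gamma\langle T_{ab}u^au^b\rangle_\omega\ge-\frac{C_d}{\tau_0^d}\,,
\end{equation}
where $C_d$ depends only on $d$. One may take
\begin{equation}
C_2=\frac\pi6+\frac2{\pi+2}=0.9125\ldots\,,\qquad
C_4=\frac{47\pi^2}{240}=1.9327\ldots\,,
\end{equation}
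and $C_2$ may be replaced by $\pi/6$ when $m=0$.
\end{Thm}

This contains Prop.~III.1 of~\cite{FP}, where $C_2=3\pi/10=0.9424\ldots$ and
$C_4=3.1698\ldots$. Example~2 follows just as it does there. The open double
cone over the ball is a Minkowskian c.e.g.h.s., its axis has duration $2r$,
and $\rho$ is constant on the axis in a stationary state.

The null-contracted bound also follows. Let $d=4$, let $k^a$ be a
covariantly constant null vector along $\gamma$, and take
$D=\nabla_k\otimes\nabla_k$ in Eq.~\eqref{eq:S}. The bracket in
Eq.~\eqref{eq:basic} is replaced by $2(p\cdot k)^2|\widehat f(E)|^2$. The
average of $(p\cdot k)^2$ over directions of $\pb$ is
$(u\cdot k)^2(E^2+|\pb|^2/3)\le\frac43(u\cdot k)^2E^2$. Therefore
\begin{equation}
\sup_\gamma\langle T_{ab}k^ak^b\rangle_\omega
\ge-\frac{4C_4}{3}\,\frac{(u\cdot k)^2}{\tau_0^4}\,,
\end{equation}
which is Prop.~III.2 of~\cite{FP} with the smaller value of $C_4$.

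\subsection{Uniform acceleration in four dimensions}\label{sec:accel}

Let $\gamma(\tau)=\alpha^{-1}(\sinh\alpha\tau,\cosh\alpha\tau,0,0)$, with
$e_0=\dot\gamma$, $e_1=\ddot\gamma/\alpha$ and $e_2,e_3$ the remaining
coordinate vectors. We first remove the mass. Since
$p_2^2+p_3^2+m^2=E^2-p_1^2$, the bracket in Eq.~\eqref{eq:basic} is a
function of $E$ and $p_1$ alone, the same for every $m$. On such functions,
$d^3\pb/E$ becomes $2\pi\,dE\,dp_1$ on the region $E\ge\sqrt{p_1^2+m^2}$.
The integral is thus largest at $m=0$, and it suffices to estimate it in
that case.

In the integral, replace $\tau$ by $\tau+i\epsilon$ in $\gamma$ and $e_\mu$,
but not in $f$. For small $\epsilon>0$ the vector
${\rm Im}\,\gamma(\tau+i\epsilon)=\alpha^{-1}\sin(\alpha\epsilon)\,e_0(\tau)$
is future timelike, so the integrand decays exponentially in $\pb$. We may
then integrate over $\pb$ first, using
\begin{equation}
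\int\frac{d^3\pb}{(2\pi)^34E}\,p_ap_b\,e^{-ip\cdot z}
=\frac1{8\pi^2}\,\partial_a\partial_b\frac1{z\cdot z}
=\frac{4z_az_b-(z\cdot z)\eta_{ab}}{4\pi^2(z\cdot z)^3}\,.
\end{equation}
Here $z=\gamma(\zeta)-\gamma(\zeta')$, with $\zeta=\tau-i\epsilon$ and
$\zeta'=\tau'+i\epsilon$. Putting $\sigma=\zeta-\zeta'$, the addition
formulae give
\begin{equation}
\sum_\mu(z\cdot e_\mu(\zeta))(z\cdot e_\mu(\zeta'))=z\cdot z
=\frac4{\alpha^2}\sinh^2\frac{\alpha\sigma}2\,,\qquad
\sum_\mu e_\mu(\zeta)\cdot e_\mu(\zeta')=-2\,.
\end{equation}
The shifted integral is therefore
$\iint\overline{f(\tau)}T(\tau-\tau'-2i\epsilon)f(\tau')\,d\tau\,d\tau'$,
where
\begin{equation}
T(\sigma)=\frac{3\alpha^4}{32\pi^2\sinh^4(\alpha\sigma/2)}
=\frac3{2\pi^2\sigma^4}-\frac{\alpha^2}{4\pi^2\sigma^2}+R(\sigma)\,,\qquad
R(0)=\frac{11\alpha^4}{480\pi^2}\,.
\end{equation}
The remainder $R$ is even, analytic near the real axis and real on it. (The
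use of this splitting in QEIs is due to Fewster and Thompson~\cite{FTh}.)
For ${\rm Im}\,\sigma<0$ the two pole terms equal
$\int_0^\infty e^{-iE\sigma}d\nu$, with $d\nu=(E^3+\alpha^2E)\,dE/(4\pi^2)$.
Letting $\epsilon\to0^+$, Fatou's lemma shows that the integral in
Eq.~\eqref{eq:basic} is at most $\int|\widehat f|^2d\nu+R[f]$, where $R$
stands for the kernel $R(\tau-\tau')$.

Lemma~\ref{lem:sum} thus applies to $S+R$, and yields
\begin{equation}
\int\rho g^2\,d\tau\ge-\frac{M_3(g)+\alpha^2M_1(g)}{4\pi^2}
-\frac{11\alpha^4}{480\pi^2}\|g\|^2\,.
\label{eq:QEIacc}
\end{equation}
Divide by $\|g\|^2$ and restore the units. The terms in $M_3$ and $M_1$
acquire factors $(\pi/L)^4$ and $(\pi/L)^2$, while the last term is
unchanged. For a fixed smooth profile, $L\to\infty$ gives
Eq.~\eqref{eq:ex3avg}. For $g=\sin^2\tau$, we have
$M_3(g)=\frac{47}{60}\|g\|^2$ and $M_1(g)=\frac12\|g\|^2$, which gives
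Eq.~\eqref{eq:ex3}. We record the outcome.

\begin{Prop}\label{prop:accel}
Let $\gamma$ be a uniformly accelerated curve, of proper acceleration
$\alpha$ and duration $\tau_0$, in a Minkowskian c.e.g.h.s.\ of a
four-dimensional globally hyperbolic spacetime. Then Eq.~\eqref{eq:ex3}
holds for every $m\ge0$ and every Hadamard state. If $\gamma$ is defined on
all of $\RR$, so does Eq.~\eqref{eq:ex3avg}.
\end{Prop}

The corresponding bound in Prop.~III.3 of~\cite{FP}, proved there for $m=0$,
is minus the infimum of
$(\|g''\|^2+2\alpha^2\|g'\|^2+\frac{11}{20}\alpha^4)/(16\pi^2)$ over test
functions of unit norm on an interval of length $\tau_0$. The three terms
are at least $3.16/\tau_0^4$, $\alpha^2/(8\tau_0^2)$ and
$11\alpha^4/(320\pi^2)$ respectively, so Eq.~\eqref{eq:ex3} is stronger.

\section{Comparison with specific spacetimes}\label{sec:specific}

We compare our bounds with three known massless energy densities, all of
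which are also discussed in~\cite{FP}. In the first two cases the field has
a zero mode, whose contribution to the energy density can be made
arbitrarily small and is omitted.

On the two-dimensional cylinder of circumference $L$, a static segment of
duration $L$ lies in a Minkowskian c.e.g.h.s. The ground state has
$\rho=-\pi/(6L^2)$~\cite{BD}, so the massless constant $\pi/6$ in
Theorem~\ref{thm:main} is sharp. This value was previously
obtained~\cite{FPR,FP} from Flanagan's optimal QEI~\cite{Flan}, which
depends on conformal invariance. The Fewster--Eveson bound gives only
$\pi/4$.

If space is a cubical three-torus of side $L$, we may again take $\tau_0=L$,
and the ground state has $\rho\approx-0.838/L^4$~\cite{DHI}. The best
possible $C_4$ therefore lies between $0.83$ and $1.94$.

Finally, the Rindler vacuum has $\rho=-11\alpha^4/(480\pi^2)$ on the orbit
of acceleration $\alpha$~\cite{FP,FTh}. It saturates Eq.~\eqref{eq:ex3} for
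$\tau_0=\infty$.

\section{Summary}

The {\em a priori} bound of Fewster and Pfenning follows from positivity of
the state, the identity~\eqref{eq:odd} and a telescoping sum. The earlier
argument uses the length of the curve only at the end, in the boundary
conditions of an eigenvalue problem. Here it enters at the start, through
$s(\pi)=0$. The resulting inequality is stronger by enough that $\sin\tau$
and $\sin^2\tau$ beat the optimised constants. We do not claim that $C_4$,
or $C_2$ for massive fields, is optimal. Nor have we revisited the absolute
QEI for curved two-dimensional spacetimes, which~\cite{FP} takes from
Flanagan's work and which plays no part in Examples~1--3.

\appendix

\section{Difference QEIs in general spacetimes}

In~\cite{FP} the {\em a priori} bounds are deduced from the difference QEIs
of~\cite{F00,FRo}, whose local covariance is the content of Theorems~II.6
and~II.7 there. We have not needed these results, but they too have a short
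proof. The frequency decomposition is that of~\cite{F00}. The simplification
is that one Cauchy--Schwarz estimate gives both the restriction to the curve
and the finiteness of the bound, in the spirit of the vector-valued
distributions of~\cite{SVW}.

Let $\omega,\omega_0$ be Hadamard states on a globally hyperbolic spacetime
$\Mb$. Let $\gamma:I\to\Mb$ be a smooth future-directed timelike curve
parametrised by proper time, and let $g\in C_0^\infty(I)$ be real. Take $D$
either as in Eq.~\eqref{eq:S}, or equal to $\nabla_k\otimes\nabla_k$ for a
smooth nonzero null field $k$. The sampling tensor $\fs$ is $g^2u^au^b$ or
$g^2k^ak^b$ respectively, integrated along $\gamma$.

Since $\gamma$ does not intersect itself, a compact arc containing
$\gamma(\supp g)$ has a neighbourhood with coordinates
$x=(\tau,\boldsymbol y)$, in which $\gamma$ is the axis $\boldsymbol y=0$ and
$\partial_\tau$ is future timelike. Let $\chi$ be a real cutoff supported
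there and equal to $1$ near the arc. Regard $U=(\chi\otimes\chi)Dw_0$ as a
compactly supported distribution on $\RR^d\times\RR^d$. It is of positive
type, because $D$ is a sum of terms $P\otimes P$ with $P$ real. Hence
\begin{equation}
|\widehat U(\xi,-\xi')|\le b(\xi)b(\xi')\,,\qquad
b(\xi)=\widehat U(\xi,-\xi)^{1/2}\,,
\end{equation}
and $b$ is polynomially bounded.

By compactness there is $c>0$ such that every future null covector
$\xi=(\xi_0,\boldsymbol\xi)$ over $\supp\chi$ obeys $\xi_0\ge2c|\xi|$. The
Fourier transform of a compactly supported distribution decays rapidly in
any closed cone which avoids all the covectors in its wave-front set
(Prop.~8.1.3 of~\cite{Hor}). By property (iii), $b$ therefore decays rapidly
in the cone $\xi_0\le c|\xi|$. It follows that
\begin{equation}
B(\xi_0)=\int\frac{d^{d-1}\boldsymbol\xi}{(2\pi)^d}\,b(\xi_0,\boldsymbol\xi)
\end{equation}
is polynomially bounded, and decays rapidly as $\xi_0\to-\infty$.

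Let $f$ be smooth and supported in $\supp g$, and let $F_\epsilon$ be a
mollification of $f(\tau)\delta(\boldsymbol y)$ as in
Sec.~\ref{sec:compare}. Then $|\widehat F_\epsilon(\xi)|\le|\widehat f(\xi_0)|$,
and dominated convergence gives
\begin{equation}
\lim_{\epsilon\to0}U(\overline{F_\epsilon},F_\epsilon)=K[f]:=
\iint\frac{d^d\xi\,d^d\xi'}{(2\pi)^{2d}}\,
\overline{\widehat f(\xi_0)}\,\widehat U(\xi,-\xi')\,\widehat f(\xi_0')
\le\left(\int|\widehat f|\,B\,d\xi_0\right)^2.
\label{eq:K}
\end{equation}
The double integral is the formula defining the pull-back $K$ of $Dw_0$ to
the curve (see the proof of Theorem~8.2.4 in~\cite{Hor}), in terms of which
the bounds of~\cite{FP} are stated. Since $Dw$ is of positive type and
$D\Delta$ is smooth, the same limit gives $S[f]\ge-K[f]$.

For $f=ge^{i\lambda\tau}$, the last integral in Eq.~\eqref{eq:K} is
$\int|\widehat g(\xi_0+\lambda)|B(\xi_0)\,d\xi_0$. This decays rapidly as
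$\lambda\to+\infty$: use the decay of $\widehat g$ for $\xi_0\ge-\lambda/2$,
and that of $B$ for $\xi_0<-\lambda/2$. Fourier inversion for the even test
function~\eqref{eq:s} now yields
\begin{equation}
\langle\Ts(\fs)\rangle_\omega-\langle\Ts(\fs)\rangle_{\omega_0}
=\int_0^\infty\frac{d\lambda}\pi\,S[ge^{i\lambda\tau}]
\ge-\int_0^\infty\frac{d\lambda}\pi\,K[ge^{i\lambda\tau}]
=:-\QQ_\Mb(\fs,\omega_0)>-\infty\,.
\label{eq:general}
\end{equation}

To make $\QQ_\Mb$ a function of $\fs$ and $\omega_0$ alone, we adopt the two
conventions of~\cite{FP}. First, the frame is Fermi--Walker transported. Two
such frames differ by a constant orthogonal transformation of the spatial
vectors, which leaves $D$ unchanged on the curve. Second, $g$ has connected
support, with no zeros of infinite order in its interior. Now $\fs$
determines $gu$ (or $gk$) up to a shift of proper time and a sign at each
point. The interior zeros are isolated, and a change of this sign at a zero
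of order $n$ would make the $n$-th derivative discontinuous. So the sign is
constant and drops out of $\QQ_\Mb$.

Finally, let $\psi$ be a causal isometric embedding, that is, an isometry
onto a c.e.g.h.s.\ which preserves both orientations. It carries curves,
null fields and Fermi--Walker frames to objects of the same kind. By
Sec.~\ref{sec:compare} it pulls Hadamard two-point functions back to Hadamard
two-point functions. The kernel $K$ is built from these data near the curve,
so it is the same on both sides. We have proved the following.

\begin{Thm}
The difference QEI~\eqref{eq:general} holds, for the energy density and for
null contractions, on every globally hyperbolic spacetime of dimension
$d\ge2$, for all $m\ge0$ and all Hadamard states $\omega,\omega_0$. With the
conventions above it is locally covariant:
$\QQ_\Mb(\fs,\psi^*\omega_0)=\QQ_\Nb(\psi_*\fs,\omega_0)$ for each causal
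isometric embedding $\psi:\Mb\to\Nb$ and each Hadamard state $\omega_0$ on
$\Nb$.
\end{Thm}

In particular, suppose $\psi$ identifies a c.e.g.h.s.\ $\Mb'$ of $\Mb$ with
one of $\Nb$. Restrict Hadamard states $\omega_\Mb$ and $\omega_\Nb$ to
$\Mb'$, and let each serve in turn as the reference state. For sampling
tensors $\fs$ on $\Mb'$ this gives the two-sided bound of Prop.~II.3
in~\cite{FP},
\begin{equation}
\QQ_\Nb(\psi_*\fs,\omega_\Nb)\ge
\langle\Ts_\Nb(\psi_*\fs)\rangle_{\omega_\Nb}
-\langle\Ts_\Mb(\fs)\rangle_{\omega_\Mb}\ge-\QQ_\Mb(\fs,\omega_\Mb)\,.
\end{equation}

\end{document}
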